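# Beyond the grid: a 0.6981-competitive algorithm for vertex-weighted online bipartite matching with random arrivals

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a 0.6981-competitive algorithm for vertex-weighted online bipartite matching with random arrivals. The best previous ratio, even for unweighted graphs, was 0.698015475248, due to Peng and Tang (2026). Their proof certifies a piecewise constant price rule by a maximum-flow computation. We prove a refinement theorem that turns a certified rule with $n$ steps into a rule whose guarantee is better by an explicit amount of order $1/n$. We apply it once to arrival times and once to ranks. The numerical gain is small. It uses the Peng–Tang certificate as a black box and needs no further computer search.

## 1. Introduction

A bipartite graph has offline vertices $v$, with weights $w_v\ge 0$, and online vertices that arrive in uniformly random order. Each online vertex reveals its edges on arrival. It must then be irrevocably matched to an unmatched neighbor or discarded. The goal is to maximize the total weight of the matched offline vertices.

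As in [HTWZ19, PT26], the number of online vertices is known. We may therefore assume that their arrival times are independent and uniform in $[0,1)$.

Under adversarial arrivals the optimal ratio is $1-1/e$ [KVV90, AGKM11]. For random arrivals the known guarantees are as follows.

| Reference | Setting | Ratio |
|---|---|---|
| Karande, Mehta, Tripathi [KMT11] | unweighted | 0.653 |
| Mahdian, Yan [MY11] | unweighted | 0.696 |
| Huang, Tang, Wu, Zhang [HTWZ19] | vertex-weighted | 0.6534 |
| Jin, Williamson [JW21] | vertex-weighted | 0.6629 |
| Peng, Tang [PT25] | vertex-weighted | 0.6862 |
| Peng, Tang [PT26] | vertex-weighted | 0.698015475248 |
| **This paper** | vertex-weighted | **0.6981** |

**Theorem 1.** There is a polynomial-time $0.6981$-competitive algorithm for vertex-weighted online bipartite matching with random arrivals. On unweighted graphs it is the classical Ranking algorithm, so Ranking is $0.6981$-competitive under random arrivals.

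The improvement over [PT26] is about $8.5\cdot10^{-5}$. We work in the randomized primal–dual framework of [DJK13, HTWZ19], which cannot give more than $0.7027$ [PT25].

The new ingredient is Theorem 4. Analyses that discretize time into stages, as in [MY11, PT25, PT26], concede all ties within a stage to the adversary. Interpolating between stages should recover part of this loss, but it is not evident that it helps against every adversary. We show that interpolation, together with a change in the lengths of two time intervals, gives a uniform gain. No smoothness of the original rule is assumed. We need only a bound on its prices near the end, and we deduce that bound from the certificate itself.

Our only external input is Theorem 3 below, which is computer-assisted and which we have not recomputed. Everything else is proved here.

## 2. Price rules and their loss

A *price rule* is a function $p:[0,1)^2\to[0,1]$ that is nonincreasing in its first argument, nondecreasing in its second, and right-continuous in each. We use the conventions
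$$p(x,1)=1,\qquad p(1,y)=0\qquad (x,y<1).$$

**The algorithm for $p$** [HTWZ19]. Each offline vertex $v$ draws an independent uniform rank $y_v\in[0,1)$. An online vertex arriving at time $x$ takes the unmatched neighbor $v$ that maximizes $w_v(1-p(x,y_v))$, if it has an unmatched neighbor. Ties go to the smaller rank. With unit weights this is Ranking.

A *profile* is a pair of Borel functions $a,b:[0,1)\to[0,1]$. Its *loss* is
$$
L(p;a,b)=\iint_{\{(x,y)\in[0,1)^2:\ y\ge a(x)\ \text{or}\ x\ge b(y)\}}\big[p(x,a(x))-p(b(y),y)\big]\,dx\,dy .
$$
We say that rank $y$ is *rejected* at time $x$ if $y\ge a(x)$, and is *sold* at time $b(y)$. The value $b(y)=1$ means that it is never sold.

The quantity $1-L$ is the two-curve bound proposed in [HTWZ19, Section 5] and studied in [PT25]. The next lemma is theirs. We include a proof in our notation.

**Lemma 2.** If $L(p;a,b)\le\Lambda$ for all profiles with $b$ nondecreasing, then the algorithm for $p$ is $(1-\Lambda)$-competitive.

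*Proof.* When $u$ takes $v$ at time $x$, give $v$ the gain $w_vp(x,y_v)$ and give $u$ the rest of $w_v$. It suffices to show that the endpoints of each edge $uv$ have expected total gain at least $(1-\Lambda)w_v$, and then to sum over an optimal matching.

Fix the times and ranks of all other vertices. Let $x$ be the time of $u$ and $y$ the rank of $v$. Call the run without $u$ and $v$ the *reference run*.

Let $b(y)$ be the time at which $v$ is matched in the run without $u$, or $1$ if it is never matched. Until that time this run agrees with the reference run. Increasing $y$ makes $v$ less attractive, so $b$ is nondecreasing.

Let $a(x)$ be the infimum of the ranks $y$ for which $u$, at time $x$, prefers to $v$ some neighbor that is unmatched in the reference run. Put $a(x)=1$ if there is no such rank. If $y<a(x)$ and $x<b(y)$, then $uv$ is matched and the total gain is $w_v$.

If one set of available offline vertices contains another, the containment persists after the same online vertex chooses from each. This has two consequences.

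* Adding $v$ to the reference run only enlarges the set available to $u$. By right-continuity, $u$ gains at least $w_v(1-p(x,a(x)))$.
* Adding $u$ can only make $v$ matched earlier. So $v$ gains at least $w_vp(b(y),y)$.

Integrating over $(x,y)$ gives expected total gain at least $(1-L(p;a,b))w_v$. ∎

We use the variational inequality that the computation of Peng and Tang certifies, restated in terms of loss.

**Theorem 3** (Peng and Tang [PT26, Sections 4–6]). There is an explicit positive nonincreasing function $h$, constant on each interval $[\frac{i-1}{240},\frac i{240})$, such that the price rule
$$p^\circ(x,y)=\frac{h(x)}{h(x)+h(y)}$$
satisfies
$$L(p^\circ;a,b)\le\Lambda_0:=1-0.698015475248$$
whenever the regions $\{y>a(x)\}$ and $\{x>b(y)\}$ are disjoint up to a null set.

The same bound holds for **every profile with $b$ nondecreasing**. To see this, replace $a(x)$ by $\max\{a(x),|\{y:b(y)\le x\}|\}$. The two regions become disjoint, their union changes only by a null set, and the integrand does not decrease.

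Finally, the *transpose* $p^{\mathsf T}(y,x)=1-p(x,y)$ of a price rule is a price rule, and
$$L(p^{\mathsf T};b,a)=L(p;a,b).\tag{1}$$

## 3. The refinement theorem

Let $n\ge6$. Suppose that $p$ is a price rule with $n$ equal stages, that is, $p(x,y)=p_i(y)$ for $x\in[\frac{i-1}n,\frac in)$. By convention $p_i(1)=1$. Put
$$
k=n-5,\qquad \theta=0.78,\qquad \kappa=\theta/2=0.39,\qquad \mu=0.64,\qquad \eta=\frac{\kappa}{n-1}.
$$

Define the *refinement* $\widetilde p$ by concatenating the following half-open time intervals and rescaling their total length $n+\mu\kappa$ to $1$.

| Interval | Length | Price |
|---|---|---|
| opening interval | $\kappa$ | $p_1+\eta(1-p_1)$ |
| stage $i$, for $1\le i\le k$ | $1$ | $(1-\theta z)p_i+\theta z\,p_{i+1}$ at position $z\in[0,1)$ |
| stage $k+1$ | $1-(1-\mu)\kappa$ | $p_{k+1}$ |
| stage $i$, for $k+2\le i\le n$ | $1$ | $p_i$ |

This is again a price rule.

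**Theorem 4.** Let $\mathcal A$ be either the class of profiles with $b$ nondecreasing or the class of profiles with $a$ nondecreasing. Suppose that $L(p;\cdot)\le\Lambda$ on $\mathcal A$. Suppose also that, for some $\tau\ge1/4$,
$$(2-y)^2\,p_{n-4}(y)\le4\tau\qquad\text{for all }y\in[0,1).\tag{2}$$
Then on $\mathcal A$,
$$L(\widetilde p;\cdot)\le\frac{n\Lambda+\mu\kappa\tau+\kappa\eta}{n+\mu\kappa}.$$

The proof samples a family of profiles for $p$ from a given profile for $\widetilde p$. Each sampled profile has loss at most $\Lambda$. A weighted combination of the resulting inequalities shows that the net added time, $\mu\kappa$, can be charged at rate $\tau$.

### Step 1: Normalizing the profile

Fix $(a,b)\in\mathcal A$, and measure time in the units of the table. Let $P(y)$ be the price at which rank $y$ is sold, with $P(y)=0$ if it is never sold. The *column loss* at a time is the integral over $y$ of the loss at that time.

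Each of the following changes keeps the profile in $\mathcal A$ and does not decrease its loss.

1. **Move every sale in the opening interval to the start of stage 1.** For an affected rank $y$, this removes time of length at most $\kappa$ from the domain of integration, on which the integrand was at most $1-p_1(y)$. It also lowers $P(y)$ by $\eta(1-p_1(y))$ over time of length at least $n-1$. The net change is nonnegative because $(n-1)\eta=\kappa$.

2. **Move every sale in stage $k+1$ to the start of that stage.** Sale prices do not change. Each added point $(t,y)$ has $y<a(t)$, so its integrand $p_{k+1}(a(t))-p_{k+1}(y)$ is nonnegative.

3. **Make $a$ constant on the opening interval, and constant on stage $k+1$.** On each of these intervals the column loss now depends only on the value of $a$. Choose a value that $a$ takes there and whose column loss is at least the average.

Now stretch stage $k+1$ back to length $1$, so that stage $i$ is $[i-1,i)$. Then $b$ takes values in $[0,n]$, with $n$ meaning "never", and takes no value in $(k,k+1)$. Extend the opening value of $a$ to the whole of $[-1,0)$, which we call stage $0$.

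For $s\in[0,1]$ define
$$
D(s,t)=\{y\in[0,1):y\ge s\text{ or }b(y)\le t\},\qquad
F_i(s,t)=\int_{D(s,t)}\big(p_i(s)-P(y)\big)\,dy .
$$
For $t$ in stage $i$, put
$$
A(t)=F_i(a(t),t)\quad(1\le i\le n),\qquad
B(t)=F_{i+1}(a(t),t)\quad(0\le i\le k).
$$
On stage $0$, the function $B$ is a constant $B_0$. On stage $k+1$, the function $A$ is a constant $C$, and we also set $B=C$ there. Since $p_i\ge p_{i+1}$, we have $A\ge B$ on $[0,k+1)$.

Let $r(t)=\theta(t-\lfloor t\rfloor)$. Its integral over any interval of length $1$ is $\kappa$. The total column loss over $[0,n)$ is
$$M=\int_0^nA(t)\,dt-\int_0^{k+1}r(t)\big(A(t)-B(t)\big)\,dt.$$
The column loss in the opening interval is at most $B_0+\eta$. Accounting for the stretched stage, the original profile satisfies
$$
(n+\mu\kappa)\,L(\widetilde p;a,b)\le M+\kappa(B_0+\eta)-(1-\mu)\kappa C .
$$
Define $G=n\Lambda-M-\kappa B_0+\kappa C$. The right side above equals $n\Lambda-G+\mu\kappa C+\kappa\eta$. It therefore suffices to prove
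$$\mu\kappa C-G\le\mu\kappa\tau.\tag{3}$$

### Step 2: Sampling profiles for $p$

For $t$ in stage $i$, where $0\le i\le k$, let
$$
c(t)=p_{i+1}(a(t)),\qquad
\psi(t)=\int_{\{y<a(t),\ t<b(y)\le t+1\}}\big(c(t)-P(y)\big)\,dy .
$$
Reusing a threshold one time unit later adds to $D$ exactly the unrejected ranks sold in between. Hence, for $t$ in stage $i$ with $1\le i\le k+1$,
$$F_i(a(t-1),t)=B(t-1)+\psi(t-1).\tag{4}$$

For a rank with $b(y)<k$, write $b(y)=j-1+z$, where $j$ is an integer and $z\in[0,1)$. Put $\Delta=p_j(y)-p_{j+1}(y)\ge0$. Here $j,z,\Delta$ depend on $y$. Define
$$
\delta_1=\int_{\{b<k\}}\tfrac12\theta z^2\Delta\,dy,\qquad
\delta_2=\int_{\{b<k\}}\kappa\theta z\Delta\,dy .
$$

**Claim.** For every $T\in[0,k+1]$,
$$
G\ \ge\ \kappa C-\int_{T-1}^{T}rB\,dt+\int_{-1}^{T-1}r\psi\,dt+2\delta_1+\delta_2. \tag{5}
$$

*Proof.* Independently choose $t_i$ uniformly in stage $i$, for $i=1,\dots,n$, and $\omega$ uniformly in $[0,1]$. Set
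$$
s_i=\begin{cases}t_i-1&\text{if }t_i<T\text{ and }\omega<r(t_i),\\ t_i&\text{otherwise.}\end{cases}
$$
Define a profile $(a^*,b^*)$ for $p$ as follows. Throughout stage $i$, use the threshold $a(s_i)$. Sell rank $y$ at the start of the first stage $i$ with $t_i\ge b(y)$, and never if there is no such stage. Let $P^*(y)$ be its sale price under $p$.

This profile lies in $\mathcal A$. If $b$ is nondecreasing, so is $b^*$. For the other class it suffices to check that $s_i\le s_{i+1}$. The only nontrivial case is $s_i=t_i$ and $s_{i+1}=t_{i+1}-1$. In that case $t_i<t_{i+1}<T$ and $r(t_i)\le\omega<r(t_{i+1})$, which gives $t_i<t_{i+1}-1$.

Let $N(y)$ be the number of indices $i$ with $y\in D(a(s_i),t_i)$. The hypothesis on $p$ gives
$$
n\Lambda\ge\sum_{i=1}^nF_i(a(s_i),t_i)+\int_0^1N(y)\big(P(y)-P^*(y)\big)\,dy. \tag{6}
$$

By (4), the periodicity of $r$, and $A\ge B$, the expectation of the sum is
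$$
\begin{aligned}
&\int_0^nA\,dt+\int_0^Tr(t)\big[B(t-1)+\psi(t-1)-A(t)\big]dt\\
&\qquad\ge M+\int_0^Tr(t)\big[B(t-1)+\psi(t-1)-B(t)\big]dt\\
&\qquad=M+\kappa B_0-\int_{T-1}^TrB\,dt+\int_{-1}^{T-1}r\psi\,dt .
\end{aligned}
$$

It remains to show that the last integral in (6) has expectation at least $2\delta_1+\delta_2$. If $b(y)\ge k$, then $P(y)\ge P^*(y)$ always. Otherwise, let $E$ be the event $t_j<b(y)$, which has probability $z$. Then
$$P(y)-P^*(y)=\Delta(\mathbf 1_E-\theta z).$$
Consider the contribution of each index $i$ to $\mathbb E[N(y)(P(y)-P^*(y))]$.

* If $i\ne j$, the event $y\in D(a(s_i),t_i)$ depends only on $(t_i,\omega)$, so it is independent of $E$. The contribution is its probability times $(1-\theta)z\Delta$. This probability is $1$ for every $i>j$, and there are at least five such indices.
* If $i=j$, the contribution is at least $-\theta z(1-z)\Delta$.

Since $5-6\theta=0.32>0.3042=\kappa\theta$, we obtain
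$$
\mathbb E\big[N(y)(P(y)-P^*(y))\big]\ge\big[(5-6\theta)z+\theta z^2\big]\Delta\ge(\kappa\theta z+\theta z^2)\Delta.
$$
Integrating over $y$ and taking expectations in (6) proves the claim. ∎

### Step 3: Two consequences of the claim

Put
$$
Y=\{y:b(y)\le k\},\qquad S=|Y|,\qquad R=\int_YP(y)\,dy,\qquad
J(T)=\int_{T-1}^Tr(t)c(t)\,dt\quad(0\le T\le k).
$$

Take $t$ in stage $i$, with $0\le i\le k$, and $y\notin D(a(t),t)$. Then $y<a(t)$, so $c(t)\ge p_{i+1}(y)$. Also $b(y)>t$. If $b(y)$ lies beyond stage $i$, then $P(y)\le p_{i+1}(y)$. Otherwise $P(y)\le p_{i+1}(y)+\Delta$. Thus
$$c(t)-P(y)\ge-e(t,y)\qquad\text{for }y\notin D(a(t),t),\tag{7}$$
where $e(t,y)=\Delta$ if $t<b(y)<k$ and $t,b(y)$ lie in the same stage, and $e(t,y)=0$ otherwise. Note that
$$\int_{-1}^k\int_0^1r(t)e(t,y)\,dy\,dt=\delta_1.$$

The ranks in the definition of $\psi(t)$ lie outside $D(a(t),t)$. Hence (7) gives
$$\int_{-1}^{T-1}r\psi\,dt\ge-\delta_1\qquad(0\le T\le k+1).\tag{8}$$
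Extending the integral that defines $B(t)$ to all ranks, (7) also gives
$$B(t)\le c(t)-R+\int_0^1e(t,y)\,dy\qquad(-1\le t<k).$$
So $\int_{T-1}^TrB\,dt\le J(T)-\kappa R+\delta_1$ for $T\le k$. Substituting this and (8) into (5) gives the first consequence:
$$G\ge\kappa C+\kappa R-J(T)\qquad(0\le T\le k).\tag{9}$$

Next take $T=k+1$ in (5). Since $B=C$ on stage $k+1$,
$$G\ge\int_{-1}^kr\psi\,dt+2\delta_1+\delta_2.\tag{10}$$
In particular, $G\ge0$ by (8).

No sale occurs in $(k,k+1)$, so Fubini's theorem gives
$$
\int_{-1}^kr\psi\,dt=\int_Y\int_{b(y)-1}^{b(y)}r(t)\,\mathbf 1[y<a(t)]\,\big(c(t)-P(y)\big)\,dt\,dy .
$$
We now remove the indicator. Suppose $y\ge a(t)$, where $t\in[b(y)-1,b(y))$.

* If $b(y)<k$, then $t$ is in stage $j-1$ or $j$. So $c(t)\le p_j(y)=P(y)+\theta z\Delta$.
* If $b(y)=k$, then $c(t)\le p_{k+1}(y)=P(y)$.

Removing the indicator therefore increases the integral by at most $\delta_2$. Now (10) gives the second consequence:
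$$G\ge\int_YJ(b(y))\,dy-\kappa R.\tag{11}$$

### Step 4: Combining the inequalities

Apply (9) with $T=b(y)$, integrate over $y\in Y$, and add (11). The terms involving $J$ cancel, leaving
$$(1+S)\,G\ge\kappa\big(SC-(1-S)R\big).\tag{12}$$

Let $1-\alpha$ be the constant value of $a$ on stage $k+1$, and put
$$Q=(\alpha+S)\,p_{k+1}(1-\alpha).$$
The set of ranks that defines $C$ contains $Y$ and has measure at most $\alpha+S$. Hence $C\le Q-R$, and in particular $C\le Q$. Writing $g=G/\kappa\ge0$, we obtain from (12)
$$C\le(1+S)g+(1-S)Q.\tag{13}$$
Condition (2) also holds at $y=1$, because $\tau\ge1/4$. Therefore
$$Q\le\frac{4\tau(\alpha+S)}{(1+\alpha)^2}.\tag{14}$$

*Case 1: $\mu(1+S)\le1$.* Since $(1-S)(\alpha+S)\le(1+\alpha)^2/4$, inequality (14) gives $(1-S)Q\le\tau$. Then (13) gives $\mu C\le g+\mu\tau$.

*Case 2: $\mu(1+S)>1$.* Here $S>1/2$, so $\alpha+S\le S(1+\alpha)^2$, and (14) gives $Q\le4\tau S$. By (13) and $C\le Q$,
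$$
\mu C-g\le\Big(\mu-\frac1{1+S}\Big)C+\frac{1-S}{1+S}\,Q
\le Q\Big(\mu-\frac S{1+S}\Big)\le4\tau S\Big(\mu-\frac S{1+S}\Big).
$$
For $\mu=16/25$,
$$
S\Big(\mu-\frac S{1+S}\Big)=\frac4{25}-\frac{(3S-2)^2}{25(1+S)}\le\frac\mu4 .
$$

In both cases $\mu C-g\le\mu\tau$. This is (3), and Theorem 4 is proved. ∎

## 4. The certificate implies the price condition

From now on $n=240$. List the values of $h$ from its last cell to its first as $H_1\le\dots\le H_{240}$. Thus $h=H_j$ on $[1-\frac j{240},1-\frac{j-1}{240})$, which we call *cell $j$*. Stage $n-4$ is cell $5$. Put
$$\gamma_j=\frac{H_5}{H_5+H_j}.$$
This sequence is nonincreasing.

**Lemma 5.** For $5\le j\le240$,
$$\Big(\frac{241+j}{240}\Big)^2\gamma_j\le1.034 .$$

*Proof.* We test Theorem 3 on two kinds of profiles, using $\Lambda_0<0.302$.

**Profiles with no sales.** Let $b\equiv1$. At a time in cell $i$, the threshold $1-j/240$ gives column loss
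$$\frac j{240}\cdot\frac{H_i}{H_i+H_j}.$$
Suppose that $\gamma_j\ge113/(2j)$ for some $j$. Use the threshold $1-j/240$ in cells $5\le i\le113$, where it gives column loss at least $113/480$. In every other cell $i$ use the threshold $1-i/240$, which gives column loss $i/480$. The total loss is at least
$$
\frac{109\cdot113+\sum_{i=114}^{240}i}{480\cdot240}=\frac{34796}{115200}>0.302,
$$
a contradiction. Hence, for every $j$,
$$\gamma_j<\frac{113}{2j},\qquad\text{equivalently}\qquad \frac{H_j}{H_5}>\frac{2j-113}{113}.\tag{15}$$

**Profiles with two rectangles.** Fix $m\in\{105,120\}$, and let $s=1-m/240$. Let both $a$ and $b$ equal $s$ on $[0,s)$ and $1$ on $[s,1)$. The loss is
$$\frac{2m}{240^2}\sum_{j=m+1}^{240}\frac{H_j}{H_j+H_m}.$$
Suppose that $H_m\le\lambda H_5$. By (15), the $j$th summand is at least $(2j-113)/(2j-113+113\lambda)$, which is increasing in $j$. Comparing the sum with an integral, the loss is at least
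$$
\frac{2m}{240^2}\left[240-m-\frac{113\lambda}2\ln\frac{367+113\lambda}{2m-113+113\lambda}\right].
$$
For $(m,\lambda)=(105,1.18)$, the logarithm is less than $0.776$ and the expression exceeds $0.303$. For $(m,\lambda)=(120,1.33)$, the logarithm is less than $0.624$ and the expression exceeds $0.304$. Both are impossible, so
$$H_{105}>1.18\,H_5,\qquad H_{120}>1.33\,H_5 .$$

The lemma now follows by splitting into four ranges.

| Range of $j$ | Bound on $\gamma_j$ | Bound on $\big(\frac{241+j}{240}\big)^2\gamma_j$ |
|---|---|---|
| $5$ to $104$ | $1/2$ | $(345/240)^2/2<1.0333$ |
| $105$ to $119$ | $1/2.18$ | $(360/240)^2/2.18<1.0322$ |
| $120$ to $131$ | $1/2.33$ | $(372/240)^2/2.33<1.0312$ |
| $132$ to $240$ | $113/(2j)$ | $(373/240)^2\cdot113/264<1.0339$ |

The last row uses the fact that $(241+j)^2/j$ is decreasing for $0<j\le241$. ∎

## 5. Proof of Theorem 1

Take $\tau=0.2585$, so that $4\tau=1.034$. Then
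$$
\mu\kappa=0.2496,\qquad \mu\kappa\tau+\kappa\eta=0.0645216+\frac{0.1521}{239}<0.065159 .
$$
Thus an application of Theorem 4 replaces a loss bound $\Lambda$ by
$$\Phi(\Lambda)=\frac{240\Lambda+0.065159}{240.2496}.$$

**Refining time.** We check (2) for $p^\circ$. For $y$ in cell $j$, we have $p^\circ_{n-4}(y)=\gamma_j$ and $2-y\le(240+j)/240$. If $j\ge5$, Lemma 5 applies. If $j\le4$, use $\gamma_j\le1$ and $(244/240)^2<1.034$.

Let $p'$ be the refinement of $p^\circ$. By Theorem 4, its loss is at most $\Phi(\Lambda_0)$ on profiles with $b$ nondecreasing.

**Refining rank.** The rule $p'$ is still constant in $y$ on each of the 240 cells. So $q=(p')^{\mathsf T}$ is a price rule with 240 equal stages. By (1), its loss is at most $\Phi(\Lambda_0)$ on profiles whose first function is nondecreasing.

We check (2) for $q$. Here $q_{n-4}(x)=1-p'(x,y)$ with $y$ in cell $5$.

If $x$ is in the opening interval of $p'$, then $q_{n-4}(x)\le\gamma_{240}$ and $2-x\le2$, so Lemma 5 applies.

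Otherwise $x$ is in the stage of $p'$ that comes from some time cell $j$. Then $2-x\le(240+j)/240$, and there are three cases.

* If $j\le4$, use $q_{n-4}(x)\le1$ and $(244/240)^2<1.034$.
* If $j=5$, then $q_{n-4}(x)=\gamma_5$, and Lemma 5 applies.
* If $j\ge6$, then $q_{n-4}(x)$ is a convex combination of $\gamma_j$ and $\gamma_{j-1}$, so it is at most $\gamma_{j-1}$. Apply Lemma 5 with index $j-1$.

Apply Theorem 4 to $q$, and set $p''=(\widetilde q\,)^{\mathsf T}$. By (1), $p''$ has loss at most $\Phi(\Phi(\Lambda_0))$ on every profile with $b$ nondecreasing.

**The numerical bound.** Since $\Lambda_0<0.3019846$,
$$
\Phi(\Lambda_0)<\frac{72.541463}{240.2496}<0.3019421,\qquad
\Phi(\Phi(\Lambda_0))<\frac{72.531263}{240.2496}<0.3019 .
$$
By Lemma 2, the algorithm for $p''$ is $0.6981$-competitive. The rule $p''$ is an explicit piecewise bilinear function built from the 240 values of $h$, and the algorithm evaluates it at most once per edge. With unit weights the algorithm is Ranking. ∎
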